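\documentclass[12pt]{amsart}
\usepackage[scale=0.75]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BN}{\mathbb N}
\newcommand{\BL}{\mathbb L}
\newcommand{\BT}{\mathbb T}
\newcommand{\BK}{\mathbb K}
\newcommand{\CO}{\mathcal O}
\newcommand{\CE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\sgn}{sgn}

\title[Laumon spaces and the double elliptic system]{Multiplicative genera of affine Laumon spaces and the double elliptic system}
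\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M_d$ be the affine Laumon spaces of rank $N$. A multiplicative characteristic class determines a generating series of equivariant integrals over the $M_d$. We show that the normalized series has a stationary limit, and that this limit is a joint eigenfunction of commuting Hamiltonians whose coefficients have no poles along the root hyperplanes. This holds in cohomology, in $K$-theory and for the elliptic genus. For the elliptic genus we prove that the limit is an eigenfunction of the double elliptic Hamiltonians of Koroteev and Shakirov, and deduce that these Hamiltonians commute. This establishes both of their conjectures for all $N$, as identities of formal series in the degree variables.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $N\ge 2$ and $I=\BZ/N\BZ$. For $d\in\BN^I$ the affine Laumon space $M_d$ parametrizes framed parabolic sheaves of rank $N$ and degree $d$ on $\mathbb P^1\times\mathbb P^1$, see \cite{FFNR}. It is smooth of dimension $2|d|$, where $|d|=\sum d_i$. A torus with equivariant parameters $\lambda_1,\ldots,\lambda_N,\hbar,\eps$ acts on it with finitely many fixed points. This paper relates the following two objects.

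(1) The series of multiplicative genera.\\
Let $\Lambda\subset\BC$ be a discrete subgroup. Let $A(z)$ be a meromorphic function with simple poles at the points of $\Lambda$ and no other poles, such that
\[
A(z+\omega)=\kappa_A(\omega)A(z)\qquad(\omega\in\Lambda)
\]
for a character $\kappa_A$. The localized integrals of the multiplicative class with characteristic series $zA(z)$ form the series
\[
\Psi=\sum_{d\in\BN^I}x^d\sum_{\mu\in M_d\text{ fixed}}\ \prod_{w\text{ weight of }T_\mu M_d}A(w).
\]
For $\Lambda=0$ these are integrals in cohomology, and for $\Lambda=\BZ$ they include the Euler characteristics of multiplicative classes in $K$-theory. The elliptic genus corresponds to
\begin{equation}\label{eq:ell}
\Lambda=\BZ+\tau\BZ,\qquad A(z)=\frac{\theta(z+m)}{\theta(z)},\qquad
\theta(z)=\sum_{n\in\BZ}(-1)^ne^{\pi\ii\tau(n+\frac12)^2+2\pi\ii(n+\frac12)z}.
\end{equation}
Put $\one=(1,\ldots,1)$ and $Q=x^{\one}=x_1\cdots x_N$. For a series $F=\sum F_dx^d$ write $\CT F=\sum_nF_{n\one}Q^n$. The \emph{stationary}, or Nekrasov--Shatashvili, limit of $\Psi$ is
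\begin{equation}\label{eq:psi}
\psi=\lim_{\eps\to0}\frac{\Psi}{\CT\Psi}.
\end{equation}

(2) The double elliptic Hamiltonians.\\
Put $\delta_i(d)=d_i-d_{i-1}$. Let $p_i$ be the operator which multiplies $x^d$ by $\lambda_i+\hbar\delta_i(d)$. Define integers $\Delta_d$ by expanding the affine Weyl denominator
\[
\Delta=\prod_{n\ge1}(1-Q^n)^{N-1}\prod_{i\in I}\ \prod_{b\ge1,\ N\nmid b}(1-x_ix_{i+1}\cdots x_{i+b-1})=\sum_d\Delta_dx^d.
\]
With $t=m+\hbar$ we set
\begin{equation}\label{eq:KS}
\CO(u)=\sum_d\Delta_d\,x^d\prod_{i\in I}\theta\big(u+p_i+t\delta_i(d)\big).
\end{equation}
This is the operator of Koroteev and Shakirov \cite{KS}. To obtain its usual form, substitute $x_i=z_i/z_{i+1}$ for $i<N$ and $x_N=Qz_N/z_1$, and multiply all series by $\prod z_i^{\lambda_i/\hbar}$. Then $T_i=e^{2\pi\ii p_i}$ is the shift $z_i\mapsto e^{2\pi\ii\hbar}z_i$. Up to an invertible central factor, $\CO(u)$ equals $\sum_{k\in\BZ}(-e^{2\pi\ii u})^k\CO_k$, where
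\[
\CO_k=\sum_{n_1+\cdots+n_N=k}\mathsf w^{\sum_in_i(n_i-1)/2}\prod_{i<j}\vartheta\big(\mathsf t^{n_i-n_j}z_i/z_j\big)\,T_1^{n_1}\cdots T_N^{n_N}.
\]
Here $n_i\in\BZ$, $\mathsf w=e^{2\pi\ii\tau}$, $\mathsf t=e^{2\pi\ii t}$ and $\vartheta(y)=\prod_{n\ge0}(1-Q^ny)(1-Q^{n+1}/y)$. The double elliptic Hamiltonians are $\CO_0^{-1}\CO_k$ for $k=1,\ldots,N-1$.

Several special classes $A$ have been matched with integrable systems. For $A=1/z$ one finds the Toda system \cite{Bra}, and the stationary limit was studied by Braverman and Etingof \cite{BE}. Negu\c t proved that the Chern polynomial, $A=(z+m)/z$, leads to the Calogero--Moser system \cite{Neg1,Neg2}. For the ordinary Laumon spaces, which are obtained by setting $x_N=0$, the Todd class gives the difference Toda system \cite{GL,BF}, and the $\chi_y$-genus gives the Macdonald operators \cite{BFS}. The $\chi_y$-genus of the affine spaces is Shiraishi's non-stationary Ruijsenaars function \cite{Shi}. See \cite{DK,Dia} for recent work in this direction.

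A many-body system which is elliptic both in the coordinates and in the momenta was proposed in \cite{BMMM}. Koroteev and Shakirov introduced the operators $\CO_k$ in order to quantize it. In our normalization, which may differ from others by a rescaling of the variables, their predictions read as follows.

\begin{conjecture}[\cite{KS}]\label{conj}
\begin{enumerate}
\item The operators $\CO_0^{-1}\CO_k$ commute with each other.
\item The stationary limit of the elliptic genus of the affine Laumon spaces is a joint eigenfunction of these operators.
\end{enumerate}
\end{conjecture}

The evidence in \cite{KS} comes from series expansions. The series $\Psi$ for the elliptic genus was studied further in \cite{AKMM}, a determinant formula for $\CO(u)$ was found in \cite{GZ}, and the eigenfunctions at $Q=0$ were investigated in \cite{MMZ}. We do not know of an earlier proof of Conjecture \ref{conj} with both elliptic parameters present. Here we prove it for every $N$.

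\begin{thm}\label{thm:dell}
Let $A$ be given by \eqref{eq:ell}. The limit \eqref{eq:psi} exists. Put
\[
X(u)=\CT\big(\CO(u)\psi\big)=\prod_{i}\theta(u+\lambda_i)+O(Q).
\]
Then for all $u,v\in\BC$
\begin{equation}\label{eq:dell}
\CO(v)^{-1}\CO(u)\,\psi=\frac{X(u)}{X(v)}\,\psi,
\end{equation}
and the eigenvalue is symmetric in $\lambda_1,\ldots,\lambda_N$.
\end{thm}

\begin{cor}\label{cor:conj}
Both parts of Conjecture \ref{conj} hold.
\end{cor}

\begin{cor}\label{cor:finite}
The generating series of the elliptic genera of the ordinary Laumon spaces is an eigenfunction of $\CO(v)^{-1}\CO(u)|_{x_N=0}$ with eigenvalue $\prod_i\theta(u+\lambda_i)/\theta(v+\lambda_i)$.
\end{cor}

All series in this paper are formal in $x_1,\ldots,x_N$, with meromorphic coefficients. We make no expansion in $\mathsf w$, and we do not study convergence in $x$.

Theorem \ref{thm:dell} rests on a result which holds for every $A$.

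\begin{thm}\label{thm:general}
For any $\Lambda$ and $A$ the limit \eqref{eq:psi} exists. Let $S\subset\BC$ be a countable, possibly empty, union of cosets of $\Lambda$. Let $g(\lambda)$ be a symmetric meromorphic function, $\Lambda$-periodic in each variable, with poles only where some $\lambda_i$ lies in $S$. Then there are a series $E_g=g+O(Q)$ in $Q$ and an operator
\[
H_g=g(p)+\sum_{d\ne0}x^dU_d(p,\hbar)\qquad\text{with}\qquad H_g\psi=E_g\psi,
\]
such that the $U_d$ have poles only where $p_i+a\hbar\in S$ for some $i\in I$, $a\in\BZ$, or where $\hbar\in\BQ\Lambda$. Poles of the second kind are absent if $A$ has no zero in $\BQ\Lambda$. The operators $H_g$ commute with each other.
\end{thm}

Any series in $Q$ is the eigenvalue on $\psi$ of some operator with meromorphic coefficients. The content of the theorem is that, for suitable eigenvalues, all the poles of $\psi$ at $\lambda_i-\lambda_j+a\hbar\in\Lambda$ disappear from the operator. For instance we get the following.

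\begin{cor}\label{cor:poly}
Let $\Lambda=0$ and let $zA(z)$ be a polynomial, so that $\Psi$ counts integrals of a product of any number of Chern polynomials. For each symmetric polynomial $g$, every coefficient of $H_g$ is a polynomial in $p$ and $\hbar$.
\end{cor}

{\bf Strategy of the proof.}
We insert a characteristic class of the universal sheaf into $\Psi$, and write the result as $U\Psi$ for an operator $U$. A residue formula along the root hyperplanes, a compactness argument, and a factorization at $\eps=0$ and at the torsion values of $\hbar$ remove the unwanted poles of $U$. At $\eps=0$ the insertion becomes a scalar, and Theorem \ref{thm:general} follows.

In the elliptic case we then consider the first coefficient at which \eqref{eq:dell} might fail, as a function of $\hbar$ with $t$ fixed. Theorem \ref{thm:general} shows that it is entire. Macdonald's denominator identity shows that it is elliptic up to a constant factor. At $\hbar=t$ the elliptic genus only counts fixed points, and the coefficient is zero. Therefore it vanishes identically. The argument is modelled on the proofs of rigidity of elliptic genera \cite{BT,Kri}.

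\section{Partition functions}

\subsection{Fixed points}
Let $\BL$ be the free abelian group on $\lambda_1,\ldots,\lambda_N,\hbar,\eps$, and let $\BT$ be the torus with character group $\BL$. We regard $w\in\BL$ as a linear function on $\BC^{N+2}$, and write $e^w$ for the corresponding element of the group ring. Duality $e^w\mapsto e^{-w}$ is denoted by $*$. For $C=\sum_wk_we^w$ and a function $f$ we put
\[
f[C]=\prod_wf(w)^{k_w},\qquad\int f\,dC=\sum_wk_wf(w).
\]
The \emph{colour} is the homomorphism $\BL\to I$ with $\lambda_i\mapsto i$, $\hbar\mapsto0$, $\eps\mapsto1$. It defines a cyclic subgroup of $\BT$.

We use the following standard description, see \cite{FFNR} and \cite[Section 2]{NY}. The union of the $M_d$ is the fixed locus of this cyclic group in the moduli space of framed torsion free sheaves of rank $N$ on $\mathbb P^2$. The $\BT$-fixed points are the tuples $\mu=(\mu^{(i)})_{i\in I}$ of Young diagrams $\mu^{(i)}\subset\BN^2$, where $\BN=\{0,1,\ldots\}$. The box $(a,b)\in\mu^{(i)}$ has weight $\lambda_i+a\hbar+b\eps$, and $d_j(\mu)$ is the number of boxes of colour $j$. Put
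\[
W=\sum_ie^{\lambda_i},\quad V=\sum_i\sum_{(a,b)\in\mu^{(i)}}e^{\lambda_i+a\hbar+b\eps},\quad P=(1-e^\hbar)(1-e^\eps),\quad\CE=W-PV.
\]
Then $V$ is the fibre of the dual tautological bundle, and the tangent character $T=T_\mu$ of $M_d$ is the part of colour $0$ of
\begin{equation}\label{eq:T}
\wt T=WV^*+e^{\hbar+\eps}VW^*-PVV^*=\frac{e^{\hbar+\eps}}{P}\big(WW^*-\CE\CE^*\big).
\end{equation}
The character $\wt T$ has nonnegative coefficients. Its part not involving $\lambda$ is
\begin{equation}\label{eq:hooks}
\sum_i\sum_{\square\in\mu^{(i)}}\big(e^{(a(\square)+1)\hbar-l(\square)\eps}+e^{-a(\square)\hbar+(l(\square)+1)\eps}\big),
\end{equation}
where the arm $a(\square)$ is measured in the first coordinate and the leg $l(\square)$ in the second.

If $V_j$ is the part of $V$ of colour $j$, then
\[
T=\sum_j\Big(e^{\lambda_j}V_j^*+e^{\hbar+\eps-\lambda_j}V_{j-1}-(1-e^\hbar)(V_j-e^\eps V_{j-1})V_j^*\Big).
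\]
So the sum of the weights of $T$ is the same at all fixed points of $M_d$. With $\delta=\delta(d)$ and the standard scalar product, it equals
\begin{equation}\label{eq:c1}
c_d(\lambda)=(\delta,\lambda)+\tfrac12\hbar(\delta,\delta)+(\hbar+\eps)|d|.
\end{equation}

\subsection{Observables}
Fix a countable union $S$ of cosets of $\Lambda$. Fix also a nonzero meromorphic function $h$ on $\BC$, with zeros and poles in $S$, such that $h(z+\omega)=\kappa_h(\omega)h(z)$ for a character $\kappa_h$ of $\Lambda$. For Theorem \ref{thm:general} one takes $h=1$.

\begin{defn}
An \emph{$S$-hyperplane} is a hyperplane $\lambda_i+a\hbar+b\eps=s$ with $a,b\in\BZ$ and $s\in S$. A meromorphic function of $(\lambda,\hbar)$ is \emph{$S$-regular} if it has poles only on the hyperplanes $\lambda_i+a\hbar=s$. It is \emph{admissible} if in addition it is symmetric in $\lambda$ and its quotient by $\prod_ih(\lambda_i)$ is $\Lambda$-periodic in each $\lambda_i$.
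\end{defn}

Let $g=g_0\prod_ih(\lambda_i)$ be admissible. For a permutation $\pi$ of $I$ with $k(\pi)$ cycles, let $g_\pi$ be the function of $k(\pi)$ variables obtained from $g_0$ by identifying the $\lambda_i$ along each cycle. Put
\[
\phi_g(\CE)=h[\CE]\,\frac1{N!}\sum_\pi\sgn(\pi)\int g_\pi\,d\CE^{\otimes k(\pi)}.
\]
For a map $f:I\to I$, the sum of $\sgn(\pi)$ over all $\pi$ with $f\pi=f$ is $1$ if $f$ is bijective and $0$ otherwise. Hence
\begin{equation}\label{eq:phiW}
\phi_g(W)=g.
\end{equation}

By an \emph{observable} we mean one of the $\phi_g$, or the constant $1$. An observable makes sense when the weights of the boxes in $\CE=W-PV$ are regarded as independent variables. It is symmetric in these variables, and it is $\Lambda$-periodic in each of them because $P$ has rank $0$.

For any function $\phi$ on the fixed points we write
\[
\Psi[\phi]=\sum_d\Psi_d[\phi]\,x^d=\sum_\mu\phi(\mu)\,A[T_\mu]\,x^{d(\mu)},
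\]
so $\Ps[1]$ is the series $\Psi$.\label{def:Psi}
If $\phi=\phi_g$, then \eqref{eq:c1} shows that the shift $\lambda_i\mapsto\lambda_i+\omega$, $\omega\in\Lambda$, acts by
\begin{equation}\label{eq:per}
\Psi_d[\phi]\longmapsto\kappa_h(\omega)\,\kappa_A(\omega)^{\delta_i(d)}\,\Psi_d[\phi].
\end{equation}
The same holds for $\phi=1$ without the factor $\kappa_h(\omega)$.

Apart from $S$-hyperplanes, the poles of $\Psi_d[\phi]$ lie on hyperplanes $w=\omega$, where $w$ is a tangent weight and $\omega\in\Lambda$. By \eqref{eq:hooks} there are four kinds.
\begin{enumerate}
\item[(a)] \emph{Root hyperplanes} $\lambda_j-\lambda_i-a\hbar-b\eps=\omega$, with $i\ne j$, $b>0$ and $b\equiv j-i \pmod N$.
\item[(b)] \emph{Mixed hyperplanes} $a\hbar-b\eps=\omega$, with $a,b>0$.
\item[(c)] Hyperplanes on which $\hbar$ is a constant in $\BQ\Lambda$.
\item[(d)] Hyperplanes on which $\eps$ is constant.
\end{enumerate}

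\subsection{Operators}
An \emph{operator} is a series $U=\sum_ex^eU_e(p)$ with meromorphic coefficients, which may also depend on the parameters other than $\lambda$. It acts on a series $F=\sum F_d(\lambda)x^d$ by
\begin{equation}\label{eq:action}
(UF)_d=\sum_{e\le d}U_e\big(\lambda+\hbar\delta(d-e)\big)F_{d-e}(\lambda),
\end{equation}
where $\le$ is the componentwise order. We often regard $U_e$ as a function of $\lambda$. Operators form an algebra, with $f(p)x^e=x^ef(p+\hbar\delta(e))$. An operator is invertible if $U_0\neq0$. As $\delta(\one)=0$, operators commute with multiplication by \emph{scalars}, by which we mean series in $Q$ with coefficients meromorphic in $\lambda$ and the other parameters.

If $F_0=1$, then \eqref{eq:action} can be solved recursively for $U$. So $U\mapsto UF$ is a bijection from operators to series.

\section{Residues}

\subsection{Root hyperplanes}
The next result is of the type known as Zamolodchikov's recursion. For instanton sums without parabolic structure see \cite{Pog,SB}; a grouping of the diagrams into families is also used in \cite{SB}. We need to know that the factor in the recursion does not depend on the observable.

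\begin{prop}\label{prop:root}
Let $\chi=\lambda_j-\lambda_i-a\hbar-b\eps$ be as in \textup{(a)}, let $\omega\in\Lambda$, and let $\phi$ be an observable. If $a\le0$, then $\Psi_d[\phi]$ has no pole along $\chi=\omega$. If $a>0$, define $\beta$ by $x^\beta=(x_ix_{i+1}\cdots x_{i+b-1})^a$ and put $\lambda'=\lambda+\hbar\delta(\beta)$. Then the pole is at most simple, and on the hyperplane $\chi=\omega$ we have
\begin{equation}\label{eq:res}
(\chi-\omega)\,\Psi_d[\phi](\lambda)=C\cdot\Psi_{d-\beta}[\phi](\lambda').
\end{equation}
Here $C$ is a meromorphic function independent of $d$ and $\phi$, and the right hand side is zero unless $d\ge\beta$.
\end{prop}

Note that $\lambda'_i=\lambda_i+a\hbar$ and $\lambda'_j=\lambda_j-a\hbar$, and the other coordinates are unchanged. In terms of $\lambda'$ the hyperplane has $-a$ in place of $a$. So the right hand side of \eqref{eq:res} is defined, by the first assertion.

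\begin{proof}
By \eqref{eq:per} we may assume $\omega=0$.

\emph{Step 1. Families.} Draw $\mu^{(i)}$ in the quadrant $C_i=\BN^2$ and $\mu^{(j)}$ in the quadrant $C_j=(a,b)+\BN^2$ of one lattice $\BZ^2$. A point $s$ has weight $w(s)=\lambda_i+s_1\hbar+s_2\eps$ as a box of $\mu^{(i)}$, and weight $w(s)+\chi$ as a box of $\mu^{(j)}$. Its colour is the same in both cases. The complements $J_i\subset C_i$ and $J_j\subset C_j$ of the diagrams are \emph{ideals}, that is, they are stable under adding $\BN^2$.

Split the symmetric difference of $J_i$ and $J_j$ into connected components, two points being adjacent if their distance is $1$. Each component lies in exactly one of the two ideals. Let $D_1,\ldots,D_k$ be the finite components. Moving any of them to the other ideal produces two ideals again. An ideal which differs from a quadrant in finitely many points is contained in that quadrant, so we obtain a new fixed point of the same degree. In this way the fixed points are divided into \emph{families}, of $2^k$ elements each. Within a family
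\begin{equation}\label{eq:family}
V=V_{\mathrm{rest}}+\sum_{c=1}^ke^{y_c}\sum_{s\in D_c}e^{w(s)},
\end{equation}
where $V_{\mathrm{rest}}$ is fixed, $y_c=0$ if $D_c\subset J_j$, and $y_c=\chi$ if $D_c\subset J_i$.

\emph{Step 2. The vanishing weights.} The only tangent weights which vanish on the hyperplane are $\pm\chi$. For a function $f$ on $\BZ^2$ put
\[
\nabla f(s)=f(s)-f(s-(1,0))-f(s-(0,1))+f(s-(1,1)).
\]
Let $f_i,f_j$ be the indicator functions of the two diagrams. The three terms of \eqref{eq:T} contribute to the multiplicity of $\chi$ the numbers
\[
\sum_s(\nabla1_{C_j})f_i,\qquad\sum_s(\nabla f_j)1_{C_i},\qquad-\sum_s(\nabla f_j)f_i.
\]
Their sum is $\sum_s\big((\nabla1_{C_j})1_{C_i}-(\nabla1_{J_j})1_{J_i}\big)$.

The function $\nabla1_{J_j}$ equals $1$ at the minimal elements of $J_j$, equals $-1$ at the joins of consecutive minimal elements, and vanishes elsewhere. The components of $J_j\setminus J_i$ correspond to the maximal runs of consecutive minimal elements which, together with the joins between them, lie outside $J_i$. So the number of these components is
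\[
n(J_j\setminus J_i)=1-\sum_s(\nabla1_{J_j})1_{J_i}.
\]
The same applies to the quadrants, and with $i,j$ exchanged. Thus the multiplicities of $\chi$ and $-\chi$ are
\[
n(J_j\setminus J_i)-n(C_j\setminus C_i)\qquad\text{and}\qquad n(J_i\setminus J_j)-n(C_i\setminus C_j).
\]

If $a\le0$, each difference of quadrants is empty or a half-strip, and it cancels the infinite components in this count. If $a>0$, then $C_j\setminus C_i$ is empty, and $C_i\setminus C_j$ is connected with a horizontal and a vertical end. Call a family \emph{separated} if $a>0$ and these two ends lie in different components of $J_i\setminus J_j$. We have shown that the vanishing weights are
\[
\chi-2y_1,\ \ldots,\ \chi-2y_k,
\]
together with one further weight $-\chi$ when the family is separated.

\emph{Step 3. The sum over a family.} Regard the $y_c$ in \eqref{eq:family} as independent variables of colour $0$, and define $T$ and $\CE$ as before. Let $T^\circ$ be the part of $T$ whose weights do not vanish identically on $\chi=y=0$. Near a general point of this locus $F=\phi(\CE)A[T^\circ]$ is holomorphic. Write $A(z)=A_{-1}z^{-1}+A_0+\cdots$. The operation
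\[
F\longmapsto A(\chi)F|_{y_c=0}+A(-\chi)F|_{y_c=\chi}
\]
preserves holomorphy. At $\chi=0$ it becomes $F\mapsto(2A_0F-A_{-1}\partial_{y_c}F)|_{y_c=0}$. Therefore a family which is not separated contributes no pole, and its value at $\chi=0$ is
\begin{equation}\label{eq:value}
\prod_{c=1}^k\big(2A_0-A_{-1}\partial_{y_c}\big)F\,\Big|_{\chi=y=0}.
\end{equation}
A separated family contributes at most a simple pole, with residue $-A_{-1}$ times \eqref{eq:value}. This proves the assertion for $a\le0$.

\emph{Step 4. Reflection.} Let $a>0$. The fixed points for the parameters $\lambda'$ are described in the same lattice by the quadrants $C_i'=(a,0)+\BN^2$ and $C_j'=(0,b)+\BN^2$. Moving the vertical infinite component from $J_i$ to $J_j$ is a bijection from the separated families for $\lambda$ to all families for $\lambda'$. It preserves the finite components.

We have $1_{C_i}+1_{C_j}=1_{C'_i}+1_{C'_j}+1_R$, where $R=[0,a-1]\times[0,b-1]$ has degree $\beta$. So the bijection lowers the degree by $\beta$. At $\chi=0$ it does not change $\CE$, for any value of $y$. By the second expression in \eqref{eq:T}, the two characters $T$ at $\chi=0$ differ by the part of colour $0$ of
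\[
e^{\hbar+\eps}\big(WW^*-W'W'^*\big)/P,\qquad W'=\sum_ke^{\lambda'_k}.
\]
This depends neither on the family nor on $y$. Hence the two functions $F|_{\chi=0}$ differ by a factor independent of the family, of $y$ and of $\phi$. Now \eqref{eq:res} follows from \eqref{eq:value}.
\end{proof}

\subsection{Mixed hyperplanes}
Here we use the localization argument of \cite{BT,Kri}.

\begin{prop}\label{prop:mixed}
For an observable $\phi$, the function $\Psi_d[\phi]$ has no pole along a mixed hyperplane.
\end{prop}

\begin{proof}
Let $z_0$ be a very general point of the hyperplane $a\hbar-b\eps=\omega$. Then $z_0$ lies on no $S$-hyperplane, and all elements of
\[
\BL_0=\{w\in\BL: w(z_0)\in\Lambda\}
\]
are proportional to $a\hbar-b\eps$. Let $\Gamma\subset\BT$ be the subgroup with character group $\BL/\BL_0$. It contains the framing torus, whose fixed locus in the moduli space of framed sheaves is a union of products of Hilbert schemes of points of $\BC^2$. It also contains the cocharacter $(\hbar,\eps)=(b,a)$, whose fixed subschemes are supported at the origin. So every component $Y$ of $M_d^\Gamma$ is smooth and projective.

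On $Y$, the tangent bundle of $M_d$ and the dual tautological bundle split into isotypic subbundles indexed by $\gamma\in\BL/\BL_0$. Let $r_\gamma$ be the value at $z_0$ of some representative of $\gamma$, with $r_0=0$. For a weight $w$ in the class $\gamma$ write $w(z_0)=r_\gamma+\omega_w$ with $\omega_w\in\Lambda$. Then
\[
A\big(w(z_0+\zeta)\big)=\kappa_A(\omega_w)\,A\big(r_\gamma+w(\zeta)\big).
\]
By \eqref{eq:c1}, the sum of the $\omega_w$ over all tangent weights is the same at all fixed points in $Y$. The observable is periodic in the weights of the boxes. Thus the fixed points in $Y$ contribute to $\Psi_d[\phi](z_0+\zeta)$ a sum
\[
\sum_{\mu\in Y^{\BT}}\frac{\Phi_\mu(\zeta)}{\prod_{w\text{ weight of }T_\mu Y}w(\zeta)}.
\]
Here $\Phi$ is a single convergent power series in $\zeta$ and in the equivariant Chern roots of the isotypic bundles, symmetric in the roots of each bundle, and $\Phi_\mu$ is its restriction to $\mu$. By the Atiyah--Bott formula each homogeneous part of $\Phi$ contributes a polynomial in $\zeta$. So the sum is holomorphic at $\zeta=0$.
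\end{proof}

\section{Limits}
Along $\eps=0$ and along the hyperplanes (c) the series $\Psi$ can have poles of unbounded order. We will see that they are contained in a factor which is common to all observables.

\subsection{A summation lemma}
Let $\BK$ be a field of characteristic $0$. Let $\xi=(\xi_c)$ and $y=(y_c)$ be finite sets of variables with the same index set, and let $\eta$ be one more variable. We use multi-index notation.

\begin{lem}\label{lem:sum}
Let $G\in\BK[[\xi,\eta]]$ lie in the product of the ideals $(\xi)$ and $(\xi,\eta)$. For $B\in\BK[[\xi,\eta]]$ put
\[
Z[B]=\sum_{n}\frac{y^n}{n!\,\eta^{|n|}}\exp\Big(\frac{G(\eta n,\eta)}\eta\Big)B(\eta n,\eta)\ \in\ \BK((\eta))[[y]].
\]
Then $Z[B]/Z[1]\in\BK[[\eta,y]]$. Its value at $\eta=0$ is $B(\xi^*,0)$, where $\xi^*$ is the solution in $\BK[[y]]$ of
\[
\xi^*_c=y_c\exp\Big(\frac{\partial G}{\partial\xi_c}(\xi^*,0)\Big).
\]
\end{lem}

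\begin{proof}
Let $B^{+c}$ be obtained from $B$ by the substitution $\xi_c\mapsto\xi_c+\eta$. Shifting the summation index $n_c$ gives
\[
Z[\xi_cB]=y_c\,Z\Big[B^{+c}\exp\Big(\frac{G^{+c}-G}{\eta}\Big)\Big].
\]
The exponent on the right is a power series without constant term. Every $B$ can be written as $B(0,\eta)+\sum_c\xi_cB_c$. So this identity determines $Z[B]/Z[1]$ by induction on the degree in $y$, and no negative powers of $\eta$ occur. The map $B\mapsto B(\xi^*,0)$ satisfies the same recursion with $\eta=0$.
\end{proof}

\subsection{The factorization}
We treat two cases together. In each we fix a hyperplane $D$, a parameter $\sigma\in\{\hbar,\eps\}$, an integer $r\ge1$ and a local equation $\eta$ of $D$.
\begin{enumerate}
\item[(I)] $D=\{\eps=0\}$, $\sigma=\eps$, $r=N$ and $\eta=N\eps$.
\item[(II)] $D=\{\hbar=\omega\}$ with $\omega\in\BQ\Lambda$, $\sigma=\hbar$, $r$ is the order of $\omega$ in $\BC/\Lambda$, and $\eta=r(\hbar-\omega)$. Here we assume that $A$ has no zero in $\BQ\Lambda$ and that $\kappa_A(r\omega)=1$.
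\end{enumerate}
In both cases $r\sigma$ has colour $0$, and $A(z+r\sigma)=A(z+\eta)$.

\begin{prop}\label{prop:ratio}
Let $\phi$ be an observable, or a function $\mu\mapsto f\big(\lambda+\hbar\delta(d(\mu))\big)$, where $f$ is meromorphic in $(p,\hbar,\eps)$ with no pole along $D$. In case \textup{(II)} assume that $f$ is invariant under $p\mapsto p+r\omega\delta(e)$ for all $e$. Then the coefficients of $\Psi[\phi]/\Psi$ have no pole along $D$.
\end{prop}

\begin{proof}
Let $\sigma'$ be the other one of $\hbar,\eps$, and let $\BK$ be the field of meromorphic functions on $D$. Cut each diagram into strings in the direction of $\sigma$. The string $c=(i,k)$ consists of the boxes of weights $\lambda_i+k\sigma'+j\sigma$ with $0\le j<\ell_{i,k}$. To compute in degrees $|d|\le k_0$ we may assume $\ell_{i,k}=0$ for $k\ge k_0$. Write
\[
\ell_{i,k}-\ell_{i,k+1}=rn_{i,k}+\rho_{i,k},\qquad0\le\rho_{i,k}<r.
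\]
Then $\rho$ runs over a finite set and the $n_c$ run independently over $\BN$. The degree is $d=d(\rho)+\sum_cn_cd_c$. In case (I) we have $d_{(i,k)}=(k+1)\one$. In case (II) each $d_c$ is divisible by $r$.

Put $Y=(1-e^\sigma)V=\sum_{i,k}e^{\lambda_i+k\sigma'}(1-e^{\ell_{i,k}\sigma})$. By \eqref{eq:T},
\[
(1-e^\sigma)\wt T=-e^\sigma WY^*+e^{\sigma+\sigma'}YW^*+e^\sigma(1-e^{\sigma'})YY^*.
\]
We expand the right hand side and subtract its value at $\ell=0$, which is zero. This gives a finite sum
\begin{equation}\label{eq:strings}
\wt T=\sum_\alpha\pm e^{w_\alpha}\frac{1-e^{L_\alpha\sigma}}{1-e^\sigma},
\end{equation}
where the signs and the $w_\alpha\in\BL$ are fixed, and the $L_\alpha$ are integral linear forms in $\ell$. Write $L_\alpha=rL'_\alpha(n)+L''_\alpha(\rho)$ and use
\begin{equation}\label{eq:split}
\frac{1-e^{L_\alpha\sigma}}{1-e^\sigma}
=\big(1+e^\sigma+\cdots+e^{(r-1)\sigma}\big)\frac{1-e^{L'_\alpha r\sigma}}{1-e^{r\sigma}}
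+e^{L'_\alpha r\sigma}\,\frac{1-e^{L''_\alpha\sigma}}{1-e^\sigma}.
\end{equation}
Taking the part of colour $0$, we express $T$ as a signed sum of terms of two types,
\[
e^w\,\frac{1-e^{Lr\sigma}}{1-e^{r\sigma}}\qquad\text{and}\qquad e^{w+Lr\sigma}.
\]
In each term $w$ has colour $0$ and is independent of $n$, and $L$ is an integral linear form in $n$. The terms of the first type do not depend on $\rho$.

The terms with $w\in\BZ r\sigma$ add up to the part of $T$ whose weights are multiples of $r\sigma$. By \eqref{eq:hooks} this part is $\sum_c\sum_{j=1}^{n_c}e^{jr\sigma}$. With $\wt A(z)=zA(z)$ it contributes to $A[T]$ the factor
\[
\frac{1}{n!\,\eta^{|n|}}\prod_c\prod_{j=1}^{n_c}\wt A(j\eta).
\]

For every other $w$, the restriction $a_w$ of $A(w)$ to $D$ is finite and nonzero. Indeed, either $w$ is not constant on $D$, or we are in case (II) and its value lies in $\BQ\Lambda\setminus\Lambda$. So $A(w+z)=a_w\exp f_w(z,\eta)$, where $f_w\in\BK[[z,\eta]]$ has no constant term. A term of the second type contributes the invertible power series $A(w+\eta L)$ in $\eta n$ and $\eta$. A term of the first type contributes
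\[
a_w^L\exp\big(G_w(\eta L,\eta)/\eta\big),
\]
where $G_w\in z\cdot(z,\eta)$ is determined by
\[
G_w(0,\eta)=0,\qquad G_w(z+\eta,\eta)-G_w(z,\eta)=\eta f_w(z,\eta).
\]
The products of the $\wt A(j\eta)$ have the same form. Altogether
\[
A[T_\mu]\,x^{d(\mu)}=x^{d(\rho)}\,\frac{y^n}{n!\,\eta^{|n|}}\exp\Big(\frac{G(\eta n,\eta)}\eta\Big)B_\rho(\eta n,\eta).
\]
Here $y_c\in\BK^\times x^{d_c}$, the series $G$ is as in Lemma \ref{lem:sum}, neither depends on $\rho$, and $B_\rho\in\BK[[\xi,\eta]]$.

We also have $\phi(\mu)=\phi_\rho(\eta n,\eta)$ with $\phi_\rho\in\BK[[\xi,\eta]]$. For an observable this holds because $\CE=W-(1-e^{\sigma'})Y$, so that $\phi$ is a $\Lambda$-periodic function of each $\ell_c\sigma$. For the functions $f$ it holds by the assumption on $f$ and the form of the $d_c$. Therefore in degrees $|d|\le k_0$
\begin{equation}\label{eq:fact}
\Psi[\phi]=Z[1]\sum_\rho x^{d(\rho)}\frac{Z[B_\rho\phi_\rho]}{Z[1]}.
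\end{equation}
By Lemma \ref{lem:sum} the sum has no pole along $D$. For $\phi=1$ its constant term in $x$ is $1$. The proposition follows.
\end{proof}

The following decoupling of the observables is familiar in gauge theory, compare \cite{NS}.

\begin{cor}\label{cor:limit}
The limit $\psi$ exists. Its coefficients have poles only on hyperplanes $\lambda_i-\lambda_j+a\hbar=\omega$ with $i\ne j$, $a\in\BZ$, $\omega\in\Lambda$, and where $\hbar\in\BQ\Lambda$. For admissible $g$ the limit
\[
E_g=\lim_{\eps\to0}\Psi[\phi_g]/\Psi
\]
is a scalar. It is symmetric in $\lambda$, satisfies $E_g=g+O(Q)$, and is multiplied by $\kappa_h(\omega)$ under $\lambda_i\mapsto\lambda_i+\omega$.
\end{cor}

\begin{proof}
In case (I) the factor $Z[1]$ in \eqref{eq:fact} is a series in $Q$, so it cancels in $\Psi/\CT\Psi$. Hence $\psi$ exists, and its poles come from the list (a)--(c).

The function $\phi_\rho$ depends on $\rho$ only through the quantities $\rho_c\eps$. So $\phi_\rho(\xi,0)=\phi_0(\xi,0)$ for all $\rho$. Lemma \ref{lem:sum} and \eqref{eq:fact} give $E_g=\phi_0(\xi^*,0)$. This is a series in $Q$, and its constant term is $g$ by \eqref{eq:phiW}.

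Exactly one term of $e^{w_\alpha}(1+e^\eps+\cdots+e^{(N-1)\eps})$ has colour $0$, and at $\eps=0$ its weight agrees with $w_\alpha$. So $y$ and $G(\xi,0)$ can be computed from \eqref{eq:strings} and \eqref{eq:split} without reference to colours. Consequently the data $y$, $G(\xi,0)$ and $\phi_0(\xi,0)$ are preserved when we permute the $\lambda_i$ together with the first index of $c=(i,k)$. Thus $E_g$ is symmetric. The last assertion follows from \eqref{eq:per}.
\end{proof}

\section{The Hamiltonians}
For a scalar $E$, let $H(E)$ be the unique operator with $H(E)\psi=E\psi$. As operators commute with scalars, we have
\begin{equation}\label{eq:hom}
H(E)H(E')=H(EE'),\qquad H(QE)=QH(E).
\end{equation}
The constant term of $H(E)$ is $E|_{Q=0}$, evaluated at $p$.

\begin{prop}\label{prop:ham}
Let $g$ be admissible. The coefficients of $H(E_g)$ have poles only on hyperplanes $\lambda_i+a\hbar=s\in S$ and where $\hbar\in\BQ\Lambda$. If $A$ has no zero in $\BQ\Lambda$, they are $S$-regular.
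\end{prop}

\begin{proof}
Put $\phi=\phi_g$, and define the operator $U$, depending on $\eps$, by $U\Psi=\Psi[\phi]$. Thus
\begin{equation}\label{eq:rec}
U_d(\lambda)=\Psi_d[\phi](\lambda)-\sum_{e<d}U_e\big(\lambda+\hbar\delta(d-e)\big)\Psi_{d-e}(\lambda).
\end{equation}
We claim that $U_d$ has poles only on $S$-hyperplanes, on hyperplanes where $\eps$ is a nonzero constant, and on hyperplanes (c), and that the last kind does not occur if $A$ has no zero in $\BQ\Lambda$. Each of these collections of hyperplanes is stable under the shifts in \eqref{eq:rec}. We use induction on $d$, and go through the list (a)--(d).

Along a root hyperplane, the shifted $U_e$ have no pole by induction. So by Proposition \ref{prop:root} there is no pole unless $a>0$ and $d\ge\beta$. In that case the pole is at most simple. Since $\lambda+\hbar\delta(d-e)=\lambda'+\hbar\delta(d-\beta-e)$, the residue is
\[
C\Big(\Psi_{d-\beta}[\phi](\lambda')-\sum_{e\le d-\beta}U_e\big(\lambda'+\hbar\delta(d-\beta-e)\big)\Psi_{d-\beta-e}(\lambda')\Big)=0.
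\]
Along a mixed hyperplane there is no pole by Proposition \ref{prop:mixed}.

Now let $D$ be as in case (I) or (II). The series
\[
F=\Psi[\phi]-\sum_{e<d}x^eU_e(p)\Psi
\]
satisfies $F_e=0$ for $e<d$ and $F_d=U_d$. So $U_d$ is the coefficient of $x^d$ in $F/\Psi$. By \eqref{eq:per} and \eqref{eq:rec}, the shift of $p_i$ by $\omega'\in\Lambda$ multiplies $U_e$ by $\kappa_h(\omega')\kappa_A(\omega')^{\delta_i(e)}$. The entries of any $\delta(e')$ add up to zero, so in case (II) the function $U_e$ is invariant under $p\mapsto p+r\omega\delta(e')$. Hence Proposition \ref{prop:ratio} applies to every term of $F/\Psi$, and $U_d$ has no pole along $D$.

It remains to remove the condition $\kappa_A(r\omega)=1$ from case (II). It is automatic for $\omega=0$. Otherwise it can be achieved by replacing $A(z)$ with $e^{kz}A(z)$ for a suitable $k\in\BC$. This multiplies $\Psi_d$ and $\Psi_d[\phi]$ by $\exp(kc_d(\lambda))$. By \eqref{eq:c1},
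\[
c_{d+e}(\lambda)=c_d(\lambda)+c_e\big(\lambda+\hbar\delta(d)\big).
\]
So $U_d$ is also multiplied by $\exp(kc_d(\lambda))$, and its poles are unchanged. This proves the claim.

Finally we divide $U\Psi=\Psi[\phi]$ by the scalar $\CT\Psi$ and set $\eps=0$. By Corollary \ref{cor:limit} we obtain $U|_{\eps=0}=H(E_g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general} and Corollary \ref{cor:poly}]
Take $h=1$ and $H_g=H(E_g)$. The theorem follows from Corollary \ref{cor:limit}, Proposition \ref{prop:ham} and \eqref{eq:hom}. In the corollary $S$ is empty and $\BQ\Lambda=0$. The coefficients of $H_g$ are then both rational and entire, hence polynomials.
\end{proof}

\begin{rem}\label{rem:m}
For the elliptic genus we need to let $m$ vary. Away from the $S$-hyperplanes, each coefficient of $U$, of $\Psi[\phi]/\Psi$ and of $\Psi/\CT\Psi$ is a holomorphic function of $(\lambda,\hbar,\eps,m)$ divided by a product of factors $\theta(w)$ with $w\in\BL$. This denominator does not involve $m$. For $m\notin\BQ\Lambda$ the function $A$ has no zero in $\BQ\Lambda$, so all the cancellations of poles proved above take place. They amount to the vanishing of the numerator to given orders along fixed hyperplanes, and hence hold for all $m$ by continuity. Therefore Corollary \ref{cor:limit}, and the $S$-regularity in Proposition \ref{prop:ham}, hold with $m$ as a further holomorphic variable. In particular they remain true after the substitution $m=t-\hbar$.
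\end{rem}

\section{The double elliptic system}
From now on $A$ is given by \eqref{eq:ell} with $m=t-\hbar$. We write
\[
R(u)=\CO(u)\psi=\sum_dR_d(u)x^d,\qquad X(u)=\CT R(u)=\sum_nX_n(u)Q^n,
\]
so that $X_0(u)=\prod_i\theta(u+\lambda_i)$. By Corollary \ref{cor:limit} and Remark \ref{rem:m}, the functions $R_d(u)$ have poles only on the hyperplanes
\begin{equation}\label{eq:bad}
\lambda_i-\lambda_j+a\hbar=\omega\quad(i\ne j,\ a\in\BZ,\ \omega\in\Lambda),\qquad\quad\hbar=\omega\quad(\omega\in\BQ\Lambda).
\end{equation}

\subsection{Periodicity}
\begin{lem}\label{lem:per}
Fix $t$, and put $\delta=\delta(d)$. The function $R_d(u)$ is invariant under $\hbar\mapsto\hbar+1$. Under $\hbar\mapsto\hbar+\tau$ it is multiplied by the constant
\begin{equation}\label{eq:mult}
\exp\Big(2\pi\ii t\big(|d|-\tfrac12(\delta,\delta)\big)\Big).
\end{equation}
Moreover $X_n(u)/X_0(u)$ is $\Lambda$-periodic in each $\lambda_i$.
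\end{lem}

\begin{proof}
For this proof let $t$ vary, and put $z=(u,\lambda,\hbar,\eps,t)$. Let $J$ be a quadratic form in $z$ such that $2J$ has integer coefficients. Say that a function $F$ has \emph{index} $J$ if for all integer vectors $n$
\begin{align*}
F(z+n)&=(-1)^{2J(n)}F(z),\\
F(z+\tau n)&=(-1)^{2J(n)}\exp\Big(-2\pi\ii\,\frac{J(z+\tau n)-J(z)}\tau\Big)F(z).
\end{align*}
Indices add under multiplication, and $\theta(\ell)$ has index $\frac12\ell^2$ for an integral linear form $\ell$. By \eqref{eq:c1} every term of $\Psi_d$ has index
\[
\frac12\sum_w\big((w+m)^2-w^2\big)=m(\delta,\lambda)+\tfrac12m\hbar(\delta,\delta)+m(t+\eps)|d|.
\]
The index for $d+n\one$ is the sum of those for $d$ and for $n\one$. So $\psi_d$ has the same index with $\eps=0$.

Let $d=e+d'$, $\delta'=\delta(d')$ and $\delta''=\delta(e)$. The corresponding term of $R_d(u)$ is
\[
\Delta_e\prod_i\theta(u+\lambda_i+\hbar\delta'_i+t\delta''_i)\,\psi_{d'}.
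\]
Using $m+\hbar=t$ and $\sum_i\delta'_i=\sum_i\delta''_i=0$, we find that it has index
\[
\frac12\sum_i(u+\lambda_i)^2+t(\delta,\lambda)+\tfrac12t\hbar(\delta,\delta)+mt\Big(|d'|+\tfrac12(\delta'',\delta'')\Big).
\]
Identify $\BZ^I$ with the root lattice of $\widehat{\mathfrak{sl}}_N$. By Macdonald's identity \cite{Mac}, we have $\Delta=\sum_s\sgn(s)x^{\varrho-s\varrho}$, where $s$ runs over the affine Weyl group and $\varrho$ is the Weyl vector. A vector $e=\varrho-s\varrho$ satisfies $\langle e,e\rangle=2\langle\varrho,e\rangle$ for the invariant form. This reads $(\delta'',\delta'')=2|e|$. So all nonzero terms of $R_d(u)$ have the same index
\[
\frac12\sum_i(u+\lambda_i)^2+t(\delta,\lambda)+\tfrac12t\hbar(\delta,\delta)+t(t-\hbar)|d|.
\]
The variable $\hbar$ occurs here only in the monomial $t\hbar$, which gives \eqref{eq:mult}. For $d=n\one$ the terms involving $\lambda$ do not depend on $n$, which gives the last assertion.
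\end{proof}

\subsection{The value at $\hbar=t$}
\begin{lem}\label{lem:free}
Let $t\notin\BQ\Lambda$. At $\hbar=t$ we have $R(u)=X(u)=c(Q)X_0(u)$ for a series $c(Q)\in\BZ[[Q]]$.
\end{lem}

\begin{proof}
Here $m=0$ and $A=1$, so $\Psi$ counts the fixed points. The diagram $\mu^{(i)}$ is an arbitrary finite multiset of strings in the direction of $\eps$, and a string of length $b$ has degree $x_i\cdots x_{i+b-1}$. Hence
\[
\Psi=\prod_{i\in I}\prod_{b\ge1}\frac1{1-x_i\cdots x_{i+b-1}}=\frac1{\Delta\prod_{n\ge1}(1-Q^n)},
\]
and so $\psi=c(Q)/\Delta$ for some $c(Q)\in\BZ[[Q]]$. On the other hand, for $t=\hbar$ formula \eqref{eq:KS} becomes $\CO(u)=\prod_i\theta(u+p_i)\circ\Delta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dell}}
The existence of $\psi$ was shown in Corollary \ref{cor:limit} and Remark \ref{rem:m}. By continuity we may fix $t\notin\BQ\Lambda$. Fix $u,v$, and put
\[
S=\{-u,-v\}+\Lambda,\qquad h(z)=\frac{\theta(u+z)}{\theta(v+z)},\qquad E=\frac{X(u)}{X(v)},\qquad K=\CO(v)^{-1}\CO(u).
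\]
The constant term of $\CO(v)$ is $\prod_i\theta(v+p_i)$, so the coefficients of $K$ are $S$-regular. By Lemma \ref{lem:per}, the shift $\lambda_i\mapsto\lambda_i+\omega$ multiplies $E$ by $\kappa_h(\omega)$. We have to show that $E$ is symmetric and that $K=H(E)$. Note that
\begin{equation}\label{eq:defect}
X(v)\,\CO(v)\big(K-H(E)\big)\psi=R(u)X(v)-R(v)X(u).
\end{equation}

For a permutation $\pi$ of $I$, let $X^\pi$ be the series $X$ with the $\lambda_i$ permuted.

\begin{lem}\label{lem:rigid}
Let $\Omega$ be a coefficient of one of the series
\[
R(u)X(v)-R(v)X(u),\qquad X(u)X^\pi(v)-X^\pi(u)X(v).
\]
If $\Omega$ is $S$-regular, then $\Omega=0$.
\end{lem}

\begin{proof}
The poles of $\Omega$ lie on the hyperplanes \eqref{eq:bad}, and none of these has the form $\lambda_i+a\hbar=s$. So $\Omega$ is an entire function of $(\lambda,\hbar)$. The constant \eqref{eq:mult} for $d+n\one$ is the product of those for $d$ and for $n\one$. Thus, as a function of $\hbar$, the coefficient $\Omega$ has period $1$ and is multiplied by a constant under the shift by $\tau$. By the argument principle, such an entire function either has no zeros or vanishes identically. By Lemma \ref{lem:free} it vanishes at $\hbar=t$.
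\end{proof}

We now construct admissible functions $g_0,g_1,\ldots$ such that, for each $n\ge0$, the scalar $E^{(n)}=\sum_{k<n}Q^kE_{g_k}$ satisfies
\begin{equation}\label{eq:ind}
E\equiv E^{(n)}\pmod{Q^n},\qquad K\equiv H(E)\pmod{Q^n}.
\end{equation}
This will prove the theorem, because each $E^{(n)}$ is symmetric. For $n=0$ there is nothing to show. Assume \eqref{eq:ind} for $n$, and let $g_n$ be the coefficient of $Q^n$ in $E-E^{(n)}$.

\emph{The function $g_n$ is $S$-regular.} The right hand side of \eqref{eq:defect} is annihilated by $\CT$, by the definition of $X$. As $K-H(E)$ is divisible by $Q^n$, comparing the coefficients of $x^{n\one}$ in \eqref{eq:defect} shows that the coefficient of $x^{n\one}$ in $K-H(E)$ is zero. The same coefficient in $H(E)-H(E^{(n)})$ is $g_n$. So $g_n$ is a coefficient of $K-H(E^{(n)})$. It is $S$-regular by Proposition \ref{prop:ham} and Remark \ref{rem:m}.

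\emph{The function $g_n$ is admissible.} Since $E^{(n)}$ is symmetric, the coefficient of $Q^n$ in
\[
X(u)X^\pi(v)-X^\pi(u)X(v)=X(v)X^\pi(v)\,(E-E^\pi)
\]
is $X_0(v)^2(g_n-g_n^\pi)$. This is $S$-regular, hence zero by Lemma \ref{lem:rigid}. So $g_n$ is symmetric. The shift $\lambda_i\mapsto\lambda_i+\omega$ multiplies both $E$ and $E^{(n)}$ by $\kappa_h(\omega)$, so $g_n$ is admissible. As $E_{g_n}=g_n+O(Q)$, we obtain $E\equiv E^{(n+1)}\pmod{Q^{n+1}}$.

\emph{We have $K\equiv H(E)\pmod{Q^{n+1}}$.} Suppose not. Among the $d$ for which $x^d$ is not divisible by $Q^{n+1}$, choose a minimal one such that the coefficient $k_d$ of $x^d$ in $K-H(E)$ is nonzero. By the previous step, $k_d$ is also a coefficient of $K-H(E^{(n+1)})$, so it is $S$-regular. By minimality the coefficient of $x^d$ in \eqref{eq:defect} is
\[
X_0(v)\prod_i\theta\big(v+\lambda_i+\hbar\delta_i(d)\big)\,k_d(\lambda).
\]
This function is $S$-regular and nonzero, which contradicts Lemma \ref{lem:rigid}.

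The induction is complete. \qed

\subsection{The conjectures of Koroteev and Shakirov}
\begin{proof}[Proof of Corollary \ref{cor:conj}]
By Theorem \ref{thm:dell}, the series $\psi'=\CO(u)\psi/X(u)$ does not depend on $u$. Taking Fourier coefficients in $u$ of $\CO(u)\psi=X(u)\psi'$, we get $\CO_k\psi=X^{(k)}\psi'$ for certain scalars $X^{(k)}$. The constant terms of $\CO_0$ and of $X^{(0)}$ are nonzero theta series, so both are invertible. Therefore
\[
\CO_0^{-1}\CO_k\,\psi=\frac{X^{(k)}}{X^{(0)}}\,\psi.
\]
This is part (2). It says that $\CO_0^{-1}\CO_k=H(X^{(k)}/X^{(0)})$, so part (1) follows from \eqref{eq:hom}.
\end{proof}

\begin{rem}
One can also invert $\CO_0$ as a power series in $\mathsf w$, whose coefficients are difference operators with coefficients meromorphic in $z$. Expanding these in $x$ is an injective homomorphism. Its result agrees with the expansion of our operators in $\mathsf w$, which exists because the constant term of $\CO_0$ in $x$ is $1+O(\mathsf w)$. So the Hamiltonians commute in this interpretation as well.
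\end{rem}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
Set $x_N=0$ in \eqref{eq:dell}. Then $Q=0$, $\CT\Psi=1$ and $X(u)=X_0(u)$. The spaces $M_d$ with $d_N=0$ are the ordinary Laumon spaces. Their tangent weights involve $\lambda$ and $\eps$ only through the combinations $\lambda_i-i\eps$, $1\le i\le N$. Thus no information is lost by setting $\eps=0$, and $\psi|_{x_N=0}$ is the full generating series of their elliptic genera.
\end{proof}

\end{document}
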